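# THE $\gamma\gamma\to\pi^0\pi^0$ REACTION AT NEXT-TO-LEADING ORDER IN THE $1/N$ EXPANSION OF $\chi PT$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\gamma\gamma\to\pi^0\pi^0$ amplitude of the gauged $O(N+1)/O(N)$ sigma model through next-to-leading order in $1/N$, with no expansion in $m_\pi^2/F^2$ or in the energy. At leading order it is proportional to the $\pi^+\pi^-\to\pi^0\pi^0$ amplitude for any pion mass. This factorization is broken at the next order, where helicity two and all the higher partial waves appear. They come from a single two-scalar exchange and are fixed by the leading $\pi\pi$ amplitude. The result sums the two highest powers of $N$ at every loop order, so that it contains all the two-loop graphs and goes beyond them. It gives the polarizabilities $\alpha_1\pm\beta_1$ and $\alpha_2+\beta_2$ in terms of one-dimensional integrals, and it reproduces exactly the known two-loop value of $\alpha_2+\beta_2$. We also obtain in closed form the $N$-enhanced three-loop term of a forward Compton coefficient.

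## 1 Introduction

The reaction $\gamma\gamma\to\pi^0\pi^0$ has no tree contribution in Chiral Perturbation Theory ($\chi PT$) [1], which makes it a standard probe of pion loops. The one-loop amplitude [2] misses the strong final state interaction seen in the data [3], which can be included with dispersion relations [4]. The two-loop amplitude was obtained in [5]. It was recomputed by Gasser, Ivanov and Sainio [6], who gave the dipole and quadrupole polarizabilities in closed form. For helicity two this is only the first non-vanishing order, and they stressed that large corrections can be expected. Beyond two loops, to our knowledge, only the leading logarithms have been published, up to four loops [7].

The expansion in $1/N$, with $N$ the number of Goldstone bosons, reaches every loop order. Im [8] used it to argue that the amplitude is proportional to that of $\pi\pi$ scattering. Morgan and Pennington [9] objected that such a relation cannot be general. Dobado and Morales [10] then showed that it does hold at leading order in $1/N$ and first order in $m_\pi^2/F^2$. They expected it to fail once corrections in either parameter were included, but did not compute them. The leading $\pi\pi$ amplitude is known for any pion mass [11,12], and $1/N$ corrections have been obtained for the effective potential and for two- and three-point functions without photons [13].

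Here we compute both kinds of corrections to $\gamma\gamma\to\pi^0\pi^0$. Our main conclusion is that the mass corrections preserve the factorization to all orders, whereas the first $1/N$ correction destroys it. The complete amplitude at this order is given in eqs.13–15. We test it against two-loop $\chi PT$ and, to all loops, against the forward dispersion relation.

## 2 The Chiral Lagrangian with an auxiliary field

As in [10] we take $\phi^T=(\pi_1,\dots,\pi_N,\sigma)$ with $N=2k+1$. The first $2k$ components form $k$ complex fields of charge $e$, and $\pi^0=\pi_N$. Following [11] we introduce an auxiliary field $\chi$, integrated along the imaginary direction. The Euclidean action is

$$
S=\int d^dx\left\{\tfrac12(\nabla_\mu\phi)^T\nabla_\mu\phi-h\sigma+\tfrac12\chi(\phi^T\phi-NF^2)-\tfrac12\chi K(-\partial^2)\chi\right\}\tag{1}
$$

where $\nabla_\mu$ is the covariant derivative, and $h^2$ and $K$ are of order $N$. We work at order $e^2$, so that the photon is an external field.

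For $K=0$, $\chi$ is a Lagrange multiplier and we have the Non Linear Sigma Model, which for $N=3$ is lowest order two-flavour $\chi PT$. The kernel $K$ generates chirally invariant higher derivative couplings. It plays the role of the function $G^R$ of [10].

The integral over $\phi$ is Gaussian. With $G_\chi=(-\partial^2+\chi)^{-1}$ it gives

$$
\begin{aligned}
S_{\rm eff}&=S_0[\chi]+\tfrac12{\rm Tr}\log(-\partial^2+\chi)+kW[\chi,A_\mu]\\
S_0&=\tfrac N2{\rm Tr}\log(-\partial^2+\chi)-\tfrac{h^2}2\iint G_\chi(x,x')-\tfrac12\int(NF^2\chi+\chi K\chi)\\
W&={\rm Tr}\log(-\nabla^2+\chi)-{\rm Tr}\log(-\partial^2+\chi)
\end{aligned}\tag{2}
$$

The exact $\pi^0$ propagator is the average of $G_\chi$ with the weight $e^{-S_{\rm eff}}$. By charge conjugation $W$ starts at second order in the photon field. Hence the amplitude is exactly proportional to $k$, which we keep as an overall factor.

We write $\chi=m^2+\eta$, where $m^2$ is the exact mean value of $\chi$ without photons, so that no $\eta$ tadpoles appear. We define $v=h/m^2$, $G(q)=1/(q^2+m^2)$ and $\int_r=\int d^dr/(2\pi)^d$. The vertices $V_n=-\delta^nS_0/\delta\eta^n$ follow from the geometric series for $G_\chi$:

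$$
V_2\equiv D^{-1}(q^2)=v^2G(q)+\tfrac N2I(q^2)+K(q^2),\qquad I(q^2)=\int_rG(r)G(r+q)\tag{3}
$$

$$
V_n=(-1)^n\sum_{\rm perm}\left\{\frac N{2n}\int_r\prod_{j=1}^nG(r+q_1+\dots+q_j)+\frac{v^2}2\prod_{j=1}^{n-1}G(q_1+\dots+q_j)\right\},\quad n\ge3\tag{4}
$$

The $\eta$ propagator is $-D$, and its exchange gives the leading $\pi^+\pi^-\to\pi^0\pi^0$ amplitude

$$
A(s)=-D(-s)=\frac{s-m^2}{v^2-(s-m^2)\left[\frac N2I(-s)+K(-s)\right]}\tag{5}
$$

At this order $m=m_\pi$ and $v=f_\pi$, and for $K=0$ eq.5 is the result of [12]. At spacelike momentum $Q^2$ we will use

$$
\beta=\sqrt{1+\frac{4m^2}{Q^2}},\qquad y=e^{-\tau}=\frac{\beta-1}{\beta+1},\qquad Q^2=m^2\frac{(1-y)^2}{y}\tag{6}
$$

The choice $G^R=J^R=1$ of [10] corresponds to a constant $K$ such that $\frac N2I+K=N(\lambda-\beta\tau)/32\pi^2$, with $\lambda=\log(\mu^2/m^2)$.

With that choice $D$ has the usual tachyon, so we must specify the meaning of integrals over $D$. Our formulae can be read in two ways.

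(a) For zero or constant $K$ they are expanded in $1/F^2$, and each term is a dimensionally regularized Feynman integral. The graphs with other counterterms are added as usual in $\chi PT$.

(b) Alternatively $K$ is a polynomial of degree at least two, chosen so that $D^{-1}(Q^2)>0$ for $Q^2\ge0$. Then there is no tachyon and $D=O(Q^{-4})$. After renormalizing $F^2$ and $K(0)$, all the integrals converge in $d=4$ without any expansion. This is an effective theory, valid below the scale of the highest term of $K$.

## 3 The one-loop vertices and the leading order amplitude

We use Euclidean scalar products. The photons have incoming momenta $k_1,k_2$, with $P=k_1+k_2$, and polarizations such that $\epsilon_i\cdot k_j=0$. The pion line carries $p$ before absorbing them and $p+P$ afterwards. Thus $s=-P^2$, $t=-(p+k_1)^2$, $u=-(p+k_2)^2$, and we put $\nu=t-u$. In the normalization of [6] the amplitude is

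$$
T=e^2\left\{-\frac s2H_{++}\,\epsilon_1\cdot\epsilon_2+8sB\left[(\epsilon_1\cdot p)(\epsilon_2\cdot p)-\tfrac12p_\perp^2\,\epsilon_1\cdot\epsilon_2\right]\right\}\tag{7}
$$

where $p_\perp^2=(tu-m_\pi^4)/s$. The helicity-two amplitude is $H_{+-}=-8p_\perp^2B$.

Let $W_n(q_1,\dots,q_n)$ be the vertex of $W$ with two photons and $n$ fields $\eta$. It is a charged loop with one-photon vertices $2e\,\epsilon_i\cdot r$ or with the seagull $2e^2\epsilon_1\cdot\epsilon_2$. As in the worldline method [14], we regard the Feynman parameters as arcs of a circle of unit length. The sum over cyclic orderings then becomes an integral over the positions $u_j$ of the $\eta$'s, with $u_1=0$, and $w_1,w_2$ of the photons.

Let $r(w)$ be the sum of the momenta that enter before the point $w$. After the usual shift, the line at $w$ carries the loop momentum plus $R(w)=r(w)-\int_0^1r$. The mass term of the combined denominator is $\Delta=m^2+\int_0^1R^2$. The loop integration gives

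$$
\begin{aligned}
W_n=\frac{(-1)^{n+1}e^2}{(4\pi)^{d/2}}\int du\,dw_1dw_2\Big\{&4\Gamma(n+2-\tfrac d2)\frac{\epsilon_1\cdot R(w_1)\;\epsilon_2\cdot R(w_2)}{\Delta^{n+2-d/2}}\\
&+2\Gamma(n+1-\tfrac d2)\,\epsilon_1\cdot\epsilon_2\frac{1-\delta(w_1-w_2)}{\Delta^{n+1-d/2}}\Big\}
\end{aligned}\tag{8}
$$

where the delta function is the seagull.

For $n=1$ we have $\epsilon_i\cdot R=0$ and $\Delta=m^2-s\,g(w_1,w_2)$, with $g(a,b)=\min(a,b)-ab$. The pole at $d=4$ cancels, and we recover the one-loop function of [2]:

$$
W_1=\frac{e^2\epsilon_1\cdot\epsilon_2}{8\pi^2}\left[1+\frac{2m^2}s\int_0^1\frac{dx}x\log\left(1-\frac{s\,x\bar x}{m^2}\right)\right],\qquad\bar x=1-x\tag{9}
$$

Each propagator $D$ is of order $1/N$, and each vertex $V_n$ or $kW_n$ is of order $N$. The $1/N$ expansion is therefore the loop expansion in the $\eta$ and $\pi^0$ lines. There is a single tree graph, so that

$$
T=kA(s)W_1+O(1/N)\tag{10}
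$$

This is the factorization formula of [8,10], now for arbitrary $m_\pi^2/F^2$.

We will also need $n=2$ explicitly. The two $\eta$'s divide the circle into arcs of lengths $x$ and $\bar x$. Let $a$ and $b$ be the fractional positions of the photons on their arcs. Then $\Delta-m^2$ is the variance of the step function $r(w)$, which has two parts.

The difference between the mean momenta of the arcs contributes $x\bar x(l+ak_1+bk_2)^2$. The variance inside an arc vanishes unless both photons lie on it, because $k_i^2=0$. In that case it contributes $-sx\,g(a,b)$. Thus $\Delta$ takes one of the values

$$
\Delta_0=m^2+x\bar x(l+ak_1+bk_2)^2,\qquad\Delta_1=\Delta_0-sx\,g(a,b)
$$

On the two arcs $\epsilon_i\cdot R$ equals $\bar x\,\epsilon_i\cdot l$ and $-x\,\epsilon_i\cdot l$. The measure is $2x^2\,dx\,da\,db$ for photons on the same arc and $2x\bar x\,dx\,da\,db$ for photons on opposite arcs. In $d=4$ we find

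$$
\begin{aligned}
W_2(l,-l-P)=-\frac{e^2}{4\pi^2}\int_0^1dx\,da\,db\Big\{&2(\epsilon_1\cdot l)(\epsilon_2\cdot l)\,x^2\bar x^2\Big(\frac1{\Delta_1^2}-\frac1{\Delta_0^2}\Big)\\
&+\epsilon_1\cdot\epsilon_2\,x\Big(\frac{x-\delta(a-b)}{\Delta_1}+\frac{\bar x}{\Delta_0}\Big)\Big\}
\end{aligned}\tag{11}
$$

## 4 The next-to-leading order amplitude

The $1/N$ correction consists of the graphs with one loop of $\eta$ and $\pi^0$ lines, and of the tree graphs with one insertion of the second term of $S_{\rm eff}$. All of them are generated by the one-loop effective action. With $D_\chi^{-1}=-\delta^2(S_0+kW)/\delta\chi^2$, this action and the inverse $\pi^0$ propagator in the background $\chi$ are

$$
\begin{aligned}
\Gamma_{\rm eff}&=S_0+kW+\tfrac12{\rm Tr}\log(-\partial^2+\chi)+\tfrac12{\rm Tr}\log D_\chi^{-1}\\
\Gamma_{\pi\pi}(x,x')&=(-\partial^2+\chi)\delta(x-x')+G_\chi(x,x')D_\chi(x,x')
\end{aligned}\tag{12}
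$$

The amplitude is minus the part of $\Gamma_{\pi\pi}$ bilinear in the two photon waves, times the wave function constant. It must be evaluated at the stationary point of $\Gamma_{\rm eff}$.

The photons enter in two ways. They induce a background $\eta$ of momentum $P$, equal to $k$ times the corrected $D$ times the corrected $W_1$. They also appear directly in $D_\chi$. Differentiating eq.12 by means of

$$
\delta G_\chi=-G\eta G,\qquad\delta D_\chi=-D(V_3\eta-kW_2)D
$$

we obtain our main result:

$$
\boxed{\,T=kA(s)\Big\{W_1\big[1-\Sigma'(-m^2)+\delta_\pi+A(s)\,\delta_\eta\big]+\delta_\gamma\Big\}+T_{\rm box}+O(1/N^2)\,}\tag{13}
$$

With $l'=l+P$, $D(l)\equiv D(l^2)$ and $V_3=V_3(l,P,-l')$, the different terms are

$$
\begin{aligned}
\Sigma(p^2)&=\int_lD(l)\,G(p-l)\\
\delta_\pi&=-\int_lD(l)\,G(p-l)\big[G(p+P-l)+V_3D(l')\big]\\
\delta_\eta&=\tfrac12I(P^2)+\tfrac12\int_lD(l)\big[V_3^2D(l')-V_4(l,-l,P,-P)\big]\\
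\delta_\gamma&=\tfrac12\int_lD(l)\big[V_3D(l')W_2(l,-l')-W_3(l,-l,-P)\big]
\end{aligned}\tag{14}
$$

$$
T_{\rm box}=-k\int_lA(-l^2)\,A(-l'^2)\,G(p-l)\,W_2(l,-l')\tag{15}
$$

Here $\delta_\pi$, $\delta_\eta$ and $\delta_\gamma$ correct the $\eta\pi^0\pi^0$ vertex, the inverse $\eta$ propagator and the $\eta\gamma\gamma$ vertex. The vertices in the integrands fall as $1/l^2$ up to logarithms, which gives the convergence stated in (b).

The parameters $m$ and $v$ are related to the physical ones by

$$
m_\pi^2=m^2+\Sigma(-m^2),\qquad f_\pi m_\pi^2=v\,m^2\left[1-\tfrac12\Sigma'(-m^2)\right]\tag{16}
$$

where the second relation is the axial Ward identity. The stationarity of $\Gamma_{\rm eff}$ without photons then fixes $F$.

The terms in eq.14 depend only on $s$, and $\delta_\gamma$ is proportional to $\epsilon_1\cdot\epsilon_2$ by rotational invariance. They contribute only to the S-wave. Therefore **the helicity-two amplitude and all the waves with $J\ge2$ are given by $T_{\rm box}$ alone**, and the only dynamical input they need is the function $A$.

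In order to continue eq.15 to the physical region we use a spectral representation, as was done at two loops in [6]. In case (b) Cauchy's theorem gives $D(q^2)=\int d\rho(\mu^2)/(q^2+\mu^2)$. The weight comprises the two-pion cut and finitely many poles, the complex ones being included by continuation in $\mu^2$.

We write $\Delta_i=x\bar x[(l+ak_1+bk_2)^2+M_i^2]$, with $M_0^2=m^2/x\bar x$ and $M_1^2=M_0^2-sg/\bar x$. The $l$ integral is then an ordinary box. We assign Feynman parameters $z_1,z_2$ to the two $\eta$ lines, $z_3$ to the pion and $z_4$ to $\Delta_i$. The combined denominators are

$$
\begin{aligned}
Y_i={}&z_1\mu_1^2+z_2\mu_2^2+z_3^2m^2+z_4M_i^2-s\,[z_1z_2+z_1z_4ab+z_2z_4(1-a)(1-b)]\\
&-z_3z_4\,[ab\,s+a(t-m^2)+b(u-m^2)]-i0
\end{aligned}\tag{17}
$$

The shift of $l$ replaces $\epsilon_i\cdot l$ by $z_3\,\epsilon_i\cdot p$, plus the loop term. With the measure $d\Omega=d\rho(\mu_1^2)d\rho(\mu_2^2)\,dx\,da\,db\,d^4z\,\delta(1-\sum z_j)$ we get

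$$
\begin{aligned}
B&=\frac{2k}{(16\pi^2)^2s}\int d\Omega\;z_3^2z_4\left(\frac1{Y_1^3}-\frac1{Y_0^3}\right)\\
H_{++}^{\rm box}&=H_{+-}-\frac{8k}{(16\pi^2)^2s}\int d\Omega\left[\left(z_4+\frac{x-\delta(a-b)}{\bar x}\right)\frac1{Y_1^2}+\frac{1-z_4}{Y_0^2}\right]
\end{aligned}\tag{18}
$$

Finally we relate eq.13 to the chiral expansion. The $L$-loop graphs made of lowest order vertices add up to $k(NF^2)^{-L}$ times a polynomial in $N$. Since $T=O(1)$, its degree is at most $L-1$. Hence eq.13, read as in (a), gives the coefficients of $N^{L-1}$ and $N^{L-2}$ for every $L$. For $L\le2$ there are no others, and the $O(1/N^2)$ remainder starts at three loops.

## 5 The low-energy limit and the polarizabilities

Around the Compton threshold we expand $B=B_0+B_1s+B_2\nu^2+\dots$. With $\alpha=e^2/4\pi$, the polarizabilities are [6]

$$
\alpha_1+\beta_1=8\alpha m_\pi B_0,\qquad\alpha_2+\beta_2=96\alpha m_\pi B_1,\qquad\alpha_1-\beta_1=\frac\alpha{m_\pi}H_{++}\big|_{t=m_\pi^2,\ s\to0}\tag{19}
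$$

All the kernels will be derivatives, with respect to $Q^2=l^2$, of the elementary function

$$
C(Q^2)=\frac12\int_0^1\frac{dx}{m^2+x\bar xQ^2}=\frac{\tau}{Q^2\beta}\tag{20}
$$

We average over the directions of $l$ with the Gegenbauer method [15]. If $Y_j$ is a harmonic polynomial of degree $j$,

$$
\left\langle\frac{Y_j(l)}{c-2l\cdot p}\right\rangle=\frac{\xi^{j+1}Q^{2j}}{j+1}Y_j(p),\qquad1+\xi^2Q^2p^2=c\,\xi\tag{21}
$$

where $\xi\simeq1/c$ for large $c$. For $G(p-l)$ on shell we have $c=Q^2$ and $\xi Q^2=1-y$.

Taking $\epsilon_1=\epsilon_2=\epsilon$ with $\epsilon^2=0$ in eq.15 isolates $B$:

$$
\begin{aligned}
B&=\frac k{(16\pi^2)^2}\int_0^\infty dQ^2\,Q^2\left\langle\frac{(\epsilon\cdot l)^2}{(\epsilon\cdot p)^2}\,G(p-l)D(l)D(l')\,\Phi\right\rangle\\
\Phi&=\frac1s\int dx\,da\,db\;x^2\bar x^2\left(\Delta_1^{-2}-\Delta_0^{-2}\right)
\end{aligned}\tag{22}
$$

Consider first the forward direction, $s=0$ and $k_2=-k_1$. There

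$$
\Phi=\int da\,db\;g(a,b)\,C''\big(Q^2+2(a-b)\,l\cdot k_1\big)
$$

The moment $\int da\,db\,g\,(a-b)^j$ is $2\,j!/(j+4)!$ for even $j$ and zero for odd $j$. Moreover $(\epsilon\cdot l)^2(k_1\cdot l)^j$ is harmonic, and $(2p\cdot k_1)^2=\nu^2/4$. Thus

$$
B(0,\nu)=\frac k{(16\pi^2)^2}\sum_{j\ {\rm even}}\frac{2(\nu/2)^j}{(j+3)(j+4)!}\int_0^\infty dQ^2A(-Q^2)^2(1-y)^{j+3}C^{(j+2)}(Q^2)\tag{23}
$$

and in particular

$$
\boxed{\,\alpha_1+\beta_1=\frac{k\,\alpha\,m_\pi}{1152\pi^4}\int_0^\infty dQ^2\,A(-Q^2)^2\,(1-y)^3\,C''(Q^2)\,}\tag{24}
$$

Since $C''>0$, this is strictly positive for every kernel of type (b).

Eq.23 can be checked independently for an arbitrary $A$. At this order a photon of laboratory energy $\omega$ is absorbed by a $\pi^0$ only through $\gamma\pi^0\to\pi^0\pi^+\pi^-$. The amplitude is $A(-Q^2)$ times $e(\epsilon\cdot r_+/k_1\cdot r_+-\epsilon\cdot r_-/k_1\cdot r_-)$, where $r_\pm$ are the charged momenta and $Q^2$ is the momentum transfer to the $\pi^0$.

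We average the square of the second factor over polarizations and integrate it over the phase space of a pair of squared mass $s_1$. The result is $2\alpha\varrho(s_1)/(s_1+Q^2)^2$, and therefore

$$
\frac{d\sigma}{dQ^2ds_1}=\frac{k\alpha\,A(-Q^2)^2\,\varrho(s_1)}{64\pi^2m^2\omega^2(s_1+Q^2)^2},\qquad\varrho=(s_1-2m^2)\log\frac{1+z}{1-z}-zs_1\tag{25}
$$

Here $z=\sqrt{1-4m^2/s_1}$, and the allowed region is $s_1+Q^2\le2m\omega(1-y)$.

Now $\varrho''=1/zs_1$, and changing variables to $s_1=m^2/x\bar x$ in eq.20 gives $C=\int ds_1\,\varrho''/(s_1+Q^2)$. Two integrations by parts give $C^{(j+2)}=(j+4)!\int ds_1\,\varrho/(s_1+Q^2)^{j+5}$ for even $j$. Doing the $\omega$ integral first, we see that eq.23 is term by term the expansion of

$$
8\alpha m\,B(0,\nu)=\frac1{2\pi^2}\int\frac{\sigma(\omega)\,d\omega}{\omega^2-\nu^2/16m^2}\tag{26}
$$

This is the forward dispersion relation, and at $\nu=0$ it is the Baldin sum rule [16].

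To obtain $B_1$ we set $\nu=0$ and shift $l\to l-P/2$. The pion propagator then has the form of eq.21, with $c=Q^2+s/4$ and with $p$ replaced by $\bar p=p+P/2$. This vector is orthogonal to both $k_i$ and has $\bar p^2=s/4-m^2$. In the average, terms linear in $k_i$ vanish and $(l\cdot k_i)(l\cdot k_j)\to k_i\cdot k_j\,l_T^2$. Here $l_T$ is one component of $l$ in the plane of $k_1,k_2$.

We need the moments

$$
\iint g=\frac1{12},\qquad\iint g^2=\frac1{90},\qquad\iint g\,(a-\tfrac12)(b-\tfrac12)=\frac1{720}
$$

and, by the symmetry $x\leftrightarrow\bar x$,

$$
\int_0^1\frac{x^4\bar x^2\,dx}{(m^2+x\bar xQ^2)^4}=\frac{3C''+Q^2C'''}{6m^2}+\frac{C'''}3
$$

To first order in $s$ we then have

$$
\begin{aligned}
\Phi&\to\frac{C''}{12}+s\left[\frac{3C''+Q^2C'''}{180m^2}+\frac{7C'''}{720}-\frac{l_T^2C''''}{360}\right]\\
D(l-P/2)\,D(l+P/2)&\to D^2-s\left[\tfrac12DD'+l_T^2(DD''-D'^2)\right]
\end{aligned}\tag{27}
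$$

The two remaining averages are $Q^2\langle(\epsilon\cdot l)^2G\rangle=(\omega_0+s\,\omega_2)(\epsilon\cdot p)^2$ and $Q^2\langle(\epsilon\cdot l)^2l_T^2G\rangle=\omega_1(\epsilon\cdot p)^2$. They follow from eq.21, since $(\epsilon\cdot l)^2(l_T^2-Q^2/8)$ is harmonic:

$$
\omega_0=\frac{(1-y)^3}3,\qquad\omega_1=\frac{Q^2(1-y)^3(5+3y)}{120},\qquad\omega_2=-\frac{y^2(1-y)^2}{4m^2(1+y)}\tag{28}
$$

Collecting the terms, the quadrupole polarizability is given by

$$
\begin{aligned}
B_1=\frac k{(16\pi^2)^2}\int_0^\infty dQ^2\Big\{&D^2\Big[\frac{\omega_2C''}{12}+\omega_0\Big(\frac{3C''+Q^2C'''}{180m^2}+\frac{7C'''}{720}\Big)-\frac{\omega_1C''''}{360}\Big]\\
&-\frac{C''}{12}\Big[\frac{\omega_0}2DD'+\omega_1(DD''-D'^2)\Big]\Big\}
\end{aligned}\tag{29}
$$

For $\alpha_1-\beta_1$ we need the whole of eq.13. To second order in the photon momenta eq.11 becomes

$$
W_2=\frac{e^2s\,\epsilon_1\cdot\epsilon_2}{96\pi^2}\,\Xi-\frac{e^2C''}{24\pi^2}\Big\{s(\epsilon_1\cdot l)(\epsilon_2\cdot l)-\epsilon_1\cdot\epsilon_2\big[2(l\cdot k_1)(l\cdot k_2)+\tfrac s2Q^2\big]\Big\}\tag{30}
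$$

with $\Xi=2(C+Q^2C')/m^2-2Q^2C''$. The expression in braces is harmonic in $l$. At threshold, where $p_\perp^2=-m^2$, it contributes only to $B$.

An $\eta$ of zero momentum acts as $d/dm^2$ at fixed $h$ and $K$. Using also $W_1\simeq-e^2s\,\epsilon_1\cdot\epsilon_2/96\pi^2m^2$, we find through next-to-leading order

$$
\alpha_1-\beta_1=\frac{k\alpha}{48\pi^2m_\pi}\left\{\frac1{\mathcal V}\frac{dm_\pi^2}{dm^2}\left[\frac1{m^2}+\frac d{dm^2}\int\frac{dQ^2}{32\pi^2}Q^2D\,\Xi\right]+\int\frac{dQ^2}{16\pi^2}(1-y)D^2\,\Xi\right\}\tag{31}
$$

where

$$
m_\pi^2=m^2+\int\frac{dQ^2}{16\pi^2}(1-y)D,\qquad\mathcal V=-\frac1{D(0)}-\frac{I(0)}2-\int\frac{dQ^2}{32\pi^2}Q^2\frac{d^2\log D}{d(m^2)^2}
$$

## 6 The two-loop and three-loop terms

We now expand in $1/f_\pi^2$ and put $m=1$. Then $Q^2=y+1/y-2$ and $dQ^2=(1/y-y)\,d\tau$. The integrals reduce to the Laplace transforms $\mathcal L_j(n)=\int_0^\infty d\tau\,y^nC^{(j)}$.

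Since $dC^{(j)}/d\tau=(1/y-y)C^{(j+1)}$, they satisfy

$$
\mathcal L_{j+1}(n-1)-\mathcal L_{j+1}(n+1)=n\,\mathcal L_j(n)-C^{(j)}(0)
$$

with $C^{(j)}(0)=1/2,\,-1/12,\,1/30$ for $j=0,1,2$. Together with the decay at large $n$, this determines them:

$$
\begin{aligned}
\mathcal L_0&=\sum_{i\ge0}(n+1+2i)^{-2},\qquad\mathcal L_1=-\frac{n^2}4\mathcal L_0(n+1)+\frac{n-1}8\\
\mathcal L_2&=\frac{(n^2-1)^2}{32}\mathcal L_0(n)-\frac{n^3}{64}+\frac{7n}{192}\\
384\,\mathcal L_3&=-n^2(n^2-4)^2\Big[\mathcal L_0(n+1)+\frac1{2n^2}\Big]+\frac{n^5}2-\frac{11n^3}3+\frac{76n}{15}
\end{aligned}\tag{32}
$$

Removable singularities are understood as limits. The values at the integers follow from $\mathcal L_0(0)=\pi^2/8$, $\mathcal L_0(1)=\pi^2/24$, $\mathcal L_0'(0)=-7\zeta(3)/4$ and $\mathcal L_0'(1)=-\zeta(3)/4$.

We write $(c_a,c_{a+1},\dots)_a\circ f$ for $\sum_nc_nf(n)$. A hat on $B_i$ means that the factor $k/(16\pi^2f_\pi^2)^2$ has been removed.

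At two loops $D=(Q^2+1)/f_\pi^2$. We cut the integrals at $Q^2=\Lambda^2$ and put $L=\log(\Lambda^2/m^2)$, so that $\mathcal L_2(-3)$ is replaced by $L^2-3L+39/16+\pi^2/12$. Eq.23 gives

$$
36\hat B_0=(1,-5,11,-13,6,6,-13,11,-5,1)_{-3}\circ\mathcal L_2=L^2-3L+\frac{155\pi^2}{16}-\frac{3419}{36}\tag{33}
$$

In eq.29 we integrate once by parts the terms with $C'''$ and $C''''$, and obtain

$$
\begin{aligned}
\hat B_1={}&\frac{2L-3}{540}+\frac1{4320}(-81,234,-132,-474,1272,-1578,1134,-450,75)_{-2}\circ\mathcal L_2\\
&-\frac1{43200}(-15,64,-94,0,189,-264,111,104,-170,96,-21)_{-3}\circ\mathcal L_3\\
={}&\frac L{270}+\frac{13453\pi^2}{69120}-\frac{5017}{2592}
\end{aligned}\tag{34}
$$

The two sums are $59387\pi^2/64-110351/12$ and $27875\pi^2/32-17165/2$.

To compare with [6] we must add the region $Q>\Lambda$ in $d$ dimensions. The only part of it that survives in $B_1$ is that in which one charged line carries $l$ and the rest of the charged loop has a small momentum $r$. Expanding this line and the neutral one gives $(l\cdot r)^2(l\cdot p)^2/Q^8$. Its average contains $2(p\cdot r)^2/[d(d+2)Q^4]$, which is the vertex of the coupling $l_2$ of [1]. Thus $L$ is supplemented by

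$$
\frac{24\cdot16\pi^2\mu^{4-d}}{d(d+2)}\int_{Q>\Lambda}\frac{d^dl}{(2\pi)^dQ^4}=\left[\frac2{4-d}+\log4\pi-\gamma+1\right]-\log\frac{\Lambda^2}{\mu^2}+\frac56
$$

The $l_2$ graph replaces the bracket by $\bar l_2+\log(m^2/\mu^2)$. Altogether $L\to\bar l_2+5/6$, and for $k=1$

$$
\alpha_2+\beta_2=\frac\alpha{(16\pi^2f_\pi^2)^2m_\pi}\left[-\frac{5009}{27}+\frac{13453\pi^2}{720}+\frac{16}{45}\bar l_2\right]\tag{35}
$$

This is exactly the result in eqs.(7.4) and (7.5) of [6].

The dipole polarizabilities provide two more checks. Putting $\bar l_2=L-5/6$ in the coefficient $d_{1+}$ of [6] gives $\frac29(L^2-3L)+155\pi^2/72$, plus a constant absorbed in their coupling $b^r$. This agrees with $8\hat B_0$.

The contribution of the last integral of eq.31 to their $d_{1-}$ is

$$
\tfrac23\big\{(1,-3,4,-2,-2,4,-3,1)_{-3}\circ\mathcal L_0+(1,-5,11,-13,6,6,-13,11,-5,1)_{-4}\circ(\mathcal L_1-\mathcal L_2)\big\}
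$$

with the divergent entries cut off. Its $\pi^2$ term is $\frac23(0-\frac32+\frac{37}{16})\pi^2=13\pi^2/24$. The other terms of eq.31 reduce at two loops to products of tadpoles and give no $\pi^2$. The value in [6] is $351\pi^2/648$, which is the same.

We finally go to three loops, where $B_2$ still needs no new counterterm. With the constant $K$ of Section 2,

$$
D^2=\frac{(Q^2+1)^2}{f_\pi^4}\left[1+\frac{N(Q^2+1)}{16\pi^2f_\pi^2}(\beta\tau-\lambda)+\dots\right]
$$

Both terms give convergent integrals in the $j=2$ term of eq.23, because $C''''=O(\tau/Q^{10})$. Restoring $m_\pi$,

$$
B_2=\frac k{7200\,(16\pi^2f_\pi^2)^2m_\pi^4}\left\{b_2+\frac{Nm_\pi^2}{16\pi^2f_\pi^2}\,(b_3-\lambda\,b_3')+\dots\right\}\tag{36}
$$

One integration by parts gives the coefficients:

$$
\begin{aligned}
b_2&=(1,-7,23,-47,66,-66,47,-23,7,-1)_{-2}\circ(n\mathcal L_3)\\
&=\frac{7015\pi^2}{16}-\frac{51925}{12}\simeq0.121\\[4pt]
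b_3'&=(1,-8,31,-77,136,-179,179,-136,77,-31,8,-1)_{-3}\circ(n\mathcal L_3)\\
&=\frac{63665}3-\frac{137595\pi^2}{64}\simeq2.788\\[4pt]
b_3&=-(1,-6,17,-29,30,-13,-13,30,-29,17,-6,1)_{-3}\circ\frac{d(n\mathcal L_3)}{dn}\\
&=\frac{719751}{32}\zeta(3)-\frac{571355\pi^2}{384}-\frac{197441}{16}\simeq11.84
\end{aligned}\tag{37}
$$

The two-loop coefficient $b_2$ is implicit in the integral representation of [6]. The other two give the whole three-loop term proportional to $N$, including its non-logarithmic part.

## 7 Discussion

We can now say where the factorization formula stops being valid. It is exact as long as the neutral pion communicates with the charged loop through a single scalar $\eta$, since such an exchange carries only $J=0$. The pion mass plays no role in this argument. At order $1/N$ two scalars can be exchanged, and they can carry any even angular momentum.

Could a different choice of couplings restore the factorization? It cannot, because eq.10 has $B=0$. By eq.26, the true $B$ has a three-pion cut in the $t$ and $u$ channels with a positive discontinuity, which no polynomial can remove. This discontinuity, eq.25, involves $A$ only over a finite range of $Q^2$, and so it does not depend on how the tachyon is treated. Thus the objection of [9] applies from order $1/N$ on. However, no off-shell $\pi\pi$ amplitude has to be supplied, since the same $A(s)$ of eq.5 enters eq.15.

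How much can be expected for $N=3$? Through two loops no power of $N$ is missing. At three loops one of the three coefficients in $N$ is missing for helicity zero, and one of the two for helicity two. They need not be small, as the leading logarithms of other observables show [12]. Moreover eq.1 does not contain the $\omega$ exchange, which is important for $\alpha_1+\beta_1$ [5,6] and has to be added separately. We have not attempted a fit to the data.

Eq.36 does show that the higher loops matter. For $N=3$, $m_\pi=140$ MeV, $f_\pi=92.4$ MeV and the value $\mu=775$ MeV of [10], the three-loop term in the braces is about $0.10$. The two-loop one is $0.12$.

## 8 Conclusions

Our results can be summarized as follows.

At leading order in $1/N$, the $\gamma\gamma\to\pi^0\pi^0$ amplitude is the product of the $\pi\pi$ amplitude and the one-loop function for any pion mass. This removes the restriction to first order in $m_\pi^2/F^2$ of [10].

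We have obtained the complete next-to-leading correction for the action in eq.1, again for any mass (eqs.13–15). It gives the two highest powers of $N$ of the graphs with lowest order vertices at every number of loops.

The factorization fails at this order. The helicity-two amplitude and the higher waves are given by eq.18 in terms of the leading $\pi\pi$ amplitude. The polarizabilities follow to all loops from eqs.24, 29 and 31.

These expressions satisfy the forward dispersion relation and reproduce the two-loop quadrupole polarizability $\alpha_2+\beta_2$ exactly. Their next term gives the closed three-loop result of eqs.36 and 37.
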